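\documentclass[12pt]{article}
\usepackage{palatino}
\usepackage[total={7in, 9.2in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MR}{\mathcal R}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EES}{EES}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Linear systems of parameters for polytopes\\ with order-two symmetries: a short proof}
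\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Clarke: the Ehrhart ring of a lattice polytope with an order-two symmetry has an invariant linear system of parameters carrying the natural representation exactly when no face of the polytope is obstructing. One direction follows from an explicit monomial map, and the other from a single count of transcendence degrees. The monomial map also shows that, for groups of order two, an obstruction cannot be removed by subdividing the polytope. This settles, for these groups, a part of a question of Stapledon that Clarke left open.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

To a lattice polytope $P$ with an action of a finite group $G$, Stapledon \cite{Sta11} attaches the \emph{equivariant $H^*$-series} $\varphi[t]$. Its coefficients are virtual representations whose dimensions are the coefficients of the $h^*$-polynomial of $P$, and it is called \emph{effective} when they are all genuine representations. The Effectiveness Conjecture predicted that this happens whenever $\varphi[t]$ is a polynomial. It was recently disproved by Chalmers \cite{Cha26}, Clarke \cite{Cla26} and Ziegler \cite{Zie26}. Effectiveness does hold when the Ehrhart ring of $P$ has a suitable invariant linear system of parameters \cite[Theorem~1.4]{Sta23}. For groups of order two, the main theorem of \cite{Cla26} decides from the faces of $P$ whether such a system exists. In this note, we give a simpler proof of that theorem.

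\medskip

\noindent\textbf{Brief setup.}
We place $P$ at height one in $\RR^{n+1}$ and let $G=\langle\sigma\rangle$, where $\sigma$ is a lattice involution preserving $P$. We write $\rho$ for the representation of $G$ on $\ZZ^{n+1}$, and $p$ and $q$ for the multiplicities of the eigenvalues $1$ and $-1$ of $\sigma$. An invariant face $F$ is \emph{obstructing} if its fixed part has dimension at least $q$ and no $\sigma$-fixed integer combination of its lattice points has odd height.

\begin{theoremIntro}[Clarke; Theorem~\ref{thm:lsop}]
The polytope $P$ has no obstructing face if and only if its Ehrhart ring $S_P$ admits a $\sigma$-stable linear system of parameters $V$ isomorphic to $\rho\otimes\CC$. For any such $V$, the graded character of $S_P/(V)$ equals $\varphi[t]$, so $\varphi[t]$ is effective.
\end{theoremIntro}

\noindent\textbf{Earlier work.}
The only previous proof we know of is in \cite[Section~7]{Cla26}, and it takes place on the toric variety $\operatorname{Proj}S_P$. It uses groups of characters to find the dimensions of two base loci on every torus orbit. The parameters are then chosen one at a time, in two inductions that track irreducible components using Krull's principal ideal and height theorems. A third induction gives the converse.

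We replace each direction by one step. An obstructing face yields a monomial map that kills all invariant linear forms and whose image is too large for the remaining $q$ parameters. For the other direction, we choose all the parameters at once, with algebraically independent coefficients. If they fail, then one inequality between transcendence degrees produces an obstructing face. Varieties, Krull's theorems, the Nullstellensatz and the three inductions are not needed. As in \cite{Cla26}, the formula for $\varphi[t]$ uses Hochster's theorem that $S_P$ is Cohen--Macaulay.

Several ingredients come from elsewhere. The two signs in Equation~\eqref{eq:sign} correspond to Clarke's two base loci, and the parity argument drawn from that equation is one half of \cite[Lemma~7.3(c)]{Cla26}. Counting constants by transcendence degree is a classical method; see van der Waerden \cite{vdW39}. Stanley \cite{Sta87} used parameters that are eigenvectors of an involution, and Eisenbud and Sturmfels \cite{ES94} studied parameters that are general combinations of prescribed sets of forms. The derivation of the formula for $\varphi[t]$ is the usual one; compare \cite{Ste94} and \cite[Lemma~4.8]{Sta23}.

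\medskip

\noindent\textbf{Overview and results.}
Section~\ref{sec:setup} contains the notation, Section~\ref{sec:main} the precise statement, and Section~\ref{sec:proofs} the proof. In Section~\ref{sec:refinements}, we apply the monomial map to subdivisions and obtain the following addition to Clarke's theorem.

\begin{theoremIntro}[Proposition~\ref{prop:subdiv}]
Suppose that the toric face ring of some $\sigma$-invariant lattice polyhedral subdivision of $P$ has a $\sigma$-stable linear system of parameters, of any class. Then $S_P$ has one of class $[\rho\otimes\CC]$.
\end{theoremIntro}

\section{Setup}\label{sec:setup}

We work in the setting of \cite[Section~2]{Cla26} and recall only what the proof uses.

\subsection{Setup for equivariant Ehrhart theory}

Fix a surjective homomorphism $\hgt\colon\ZZ^{n+1}\to\ZZ$, called the \emph{height}, and extend it linearly to $\RR^{n+1}$. Let $P$ be an $n$-dimensional lattice polytope in the hyperplane $\{\hgt=1\}$, and put $A=P\cap\ZZ^{n+1}$. Let $G\subseteq\GL_{n+1}(\ZZ)$ be a finite group preserving $P$, and hence the height. Denote its representation on $\ZZ^{n+1}$ by $\rho$ and its complex representation ring by $\MR(G)$.

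Faces are nonempty, and $P$ counts as a face of itself. For a lattice polytope $F\subseteq P$, let $C_F=\RR_{\ge0}F$ and let $M_F\subseteq\ZZ^{n+1}$ be the group generated by $F\cap A$. If $F$ is a face, then for all $m,m'\in C_P$ we have
\begin{equation}\label{eq:face}
m+m'\in C_F\quad\Longleftrightarrow\quad m\in C_F\text{ and }m'\in C_F.
\end{equation}

\medskip

\noindent\textbf{The Ehrhart ring.}
The \emph{Ehrhart ring} is the domain $S_P=\CC[C_P\cap\ZZ^{n+1}]$, with $\deg x^m=\hgt(m)$ and $g\cdot x^m=x^{gm}$. Monomials whose exponents are linearly independent are algebraically independent, so $\trdeg_\CC S_P=n+1$. An $(n+1)$-dimensional subspace $V\subseteq(S_P)_1$ is a \emph{linear system of parameters} (l.s.o.p.) if $\dim_\CC S_P/(V)<\infty$.

The \emph{graded character} of a graded representation $R$ is $\sum_k[R_k]t^k\in\MR(G)[[t]]$. The graded character of $S_P$ is the \emph{equivariant Ehrhart series} $\EES_P^G(t)$, and the equivariant $H^*$-series is
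\[
\varphi[t]=\det(I-t\rho)\,\EES_P^G(t),\qquad\text{where}\quad
\det(I-t\rho)=\sum_k(-1)^k\big[{\textstyle\bigwedge^k}(\rho\otimes\CC)\big]t^k.
\]

\subsection{Symmetries of order two}

For the rest of the note, $G=\langle\sigma\rangle$ has order two. Let $\chi_0=1$ be its trivial character and $\chi_1$ its sign character, and define $p$ and $q$ by $[\rho\otimes\CC]=p\chi_0+q\chi_1$. Then
\[
p+q=n+1\qquad\text{and}\qquad\det(I-t\rho)=(1-t)^p(1-\chi_1t)^q.
\]
A $\sigma$-stable subspace $V\subseteq(S_P)_1$ is the direct sum of its $(\pm1)$-eigenspaces $V_\pm$. Each element of $V_\pm$ is a linear combination of the forms $x^u\pm x^{\sigma u}$ with $u\in A$.

\medskip

\noindent\textbf{The fixed polytope.}
A superscript $\sigma$ denotes the set of fixed points. Let $F\subseteq P$ be a $\sigma$-invariant lattice polytope. Convexity gives $F^\sigma=\frac12(I+\sigma)F$, so $F^\sigma$ and the group $(I+\sigma)M_F$ span the same subspace of the $(+1)$-eigenspace. As $F^\sigma$ lies at height one, we obtain
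\begin{equation}\label{eq:rank}
\rank\,(I+\sigma)M_F=\dim F^\sigma+1\le p,
\end{equation}
with equality when $F=P$.

\section{Criterion for a linear system of parameters}\label{sec:main}

The criterion depends on the following two properties of a face.

\begin{definition}[{\cite[Definition~4.1]{Cla26}}]\label{def:odd}
A $\sigma$-invariant face $F$ of $P$ is \emph{$\sigma$-odd} if $\hgt(M_F^\sigma)\subseteq2\ZZ$. It is \emph{obstructing} if, in addition, $\dim F^\sigma\ge q$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.2]{Cla26}}]\label{thm:lsop}
In the setting of Section~\ref{sec:setup}, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S_P$ admits a $\sigma$-stable l.s.o.p.\ $V$ with $[V]=[\rho\otimes\CC]=p\chi_0+q\chi_1$;
\item no face of $P$ is obstructing.
\end{enumerate}
For any $V$ as in (i), the graded character of $S_P/(V)$ equals $\varphi[t]$, so $\varphi[t]$ is effective.
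\end{theorem}

\section{Proof of Theorem~\ref{thm:lsop}}\label{sec:proofs}

We begin with two standard lemmas that do not involve $\sigma$. Their proofs are included to keep the argument self-contained.

\subsection{Preliminaries on the Ehrhart ring}

All ring homomorphisms below are $\CC$-linear.

\begin{lemma}[Finite and infinite quotients]\label{lem:finite}
Let $V\subseteq(S_P)_1$ be a subspace.
\begin{enumerate}[label=(\alph*)]
\item If $S_P/(V)$ is finite-dimensional, then $\trdeg_\CC\psi(S_P)\le\dim_\CC\psi(V)$ for every homomorphism $\psi$ from $S_P$ to a domain.
\item If $S_P/(V)$ is infinite-dimensional, then there are a field $E\supseteq\CC$, a homomorphism $\xi\colon S_P\to E$ and a point $v\in A$ such that $\xi(V)=0$ and $\xi(x^v)$ is transcendental over $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(S_P)_k=V\cdot(S_P)_{k-1}$ for all large $k$, so $S_P$ is a finitely generated module over the subalgebra $\CC[V]$. Hence $\psi(S_P)$ is algebraic over $\CC[\psi(V)]$.

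(b) Write a lattice point of $C_P$ as $m=\sum_{u\in A}a_uu$ with real $a_u\ge0$. If $\hgt(m)\ge k|A|$, then some $a_u$ is at least $k$, and $x^{ku}$ divides $x^m$ in $S_P$. So the quotient would be finite-dimensional if $(V)$ contained a power of $x^u$ for every $u\in A$. Choose $v\in A$ such that $(V)$ contains no power of $x^v$. Being homogeneous, $(V)$ is then disjoint from the multiplicative set $\CC[x^v]\setminus\{0\}$, and so it lies in a prime ideal $\mathfrak p$ disjoint from that set. Take $E$ to be the fraction field of $S_P/\mathfrak p$.
\end{proof}

\begin{lemma}[Supports]\label{lem:support}
Let $\xi\colon S_P\to E$ be a homomorphism to a field, and suppose that $B=\{u\in A:\xi(x^u)\ne0\}$ is nonempty. Then $B=F\cap A$ for a face $F$ of $P$, and the map $u\mapsto\xi(x^u)$ on $B$ extends to a group homomorphism $\zeta\colon M_F\to E^*$.
\end{lemma}

\begin{proof}
Let $b=\sum_{u\in B}u$, and let $F$ be the face such that $b$ is in the relative interior of $C_F$. By Equation~\eqref{eq:face}, we have $B\subseteq F$. If $u\in F\cap A$, then $kb-u\in C_F$ for large $k$, so $x^u$ divides $x^{kb}$. Since $\xi(x^{kb})\ne0$, this gives $u\in B$. Finally, $m\mapsto\xi(x^m)$ is a homomorphism from the monoid generated by $B$ to $E^*$, so it extends to the group of differences $M_F$.
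\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsop}]
(i)$\,\Rightarrow\,$(ii). Let $V$ be as in (i) and let $F$ be a $\sigma$-odd face. We must show that $\dim F^\sigma<q$.

The map $I-\sigma$ on $M_F$ has kernel $M_F^\sigma$ and free abelian image, so $M_F=M_F^\sigma\oplus M'$ for some subgroup $M'$. Choose a linear functional $\lambda$ on $\RR^{n+1}$ that is zero on $M_F^\sigma$ and equal to $\hgt$ on $M'$. Since $F$ is $\sigma$-odd, we have $\lambda\equiv\hgt\pmod 2$ on $M_F$. For $u\in F\cap A$, it follows that $\lambda(u)$ is an odd integer. Also $\lambda(\sigma u)=-\lambda(u)$, because $u+\sigma u\in M_F^\sigma$.

By Equation~\eqref{eq:face}, the formula
\begin{equation}\label{eq:psi}
\psi(x^m)=
\begin{cases}
e^{\pi i\lambda(m)/2}\,x^{m+\sigma m}&\text{if }m\in C_F,\\
0&\text{otherwise}
\end{cases}
\end{equation}
defines a ring homomorphism $\psi\colon S_P\to S_P$. It kills $x^u+x^{\sigma u}$ for every $u\in A$. Indeed, both terms are killed when $u\notin F$, and when $u\in F$ we have
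\[
\psi(x^u+x^{\sigma u})=2\cos\big(\pi\lambda(u)/2\big)\,x^{u+\sigma u}=0.
\]
Thus $\psi(V)=\psi(V_-)$. The image of $\psi$ contains $x^{u+\sigma u}$ for all $u\in F\cap A$, so Equation~\eqref{eq:rank} and Lemma~\ref{lem:finite}(a) give
\[
\dim F^\sigma+1\ \le\ \trdeg_\CC\psi(S_P)\ \le\ \dim\psi(V_-)\ \le\ q.
\]

\medskip
\noindent(ii)$\,\Rightarrow\,$(i). Put $\varepsilon_j=1$ for $1\le j\le p$ and $\varepsilon_j=-1$ for $p<j\le n+1$. Choose $N=(n+1)|A|$ complex numbers $c_{j,u}$ that are algebraically independent over $\QQ$, and let $V$ be the span of
\[
\theta_j=\sum_{u\in A}c_{j,u}\,(x^u+\varepsilon_jx^{\sigma u}),\qquad 1\le j\le n+1.
\]
Note that $\sigma\theta_j=\varepsilon_j\theta_j$. If $S_P/(V)$ is finite-dimensional, then Lemma~\ref{lem:finite}(a) for the identity map gives $\dim V=n+1$, and $V$ satisfies (i). So suppose that the quotient is infinite-dimensional. Take $\xi$ and $v$ from Lemma~\ref{lem:finite}(b), and then $F$ and $\zeta$ from Lemma~\ref{lem:support}. We show that $F$ is obstructing.

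Write $z_u=\xi(x^u)$ and $K=\QQ(z_u:u\in A)\subseteq E$. The condition $\xi(V)=0$ consists of the equations
\begin{equation}\label{eq:system}
\sum_{u\in A}c_{j,u}\,(z_u+\varepsilon_jz_{\sigma u})=0,\qquad 1\le j\le n+1.
\end{equation}
Call the $j$-th equation \emph{trivial} if $z_u+\varepsilon_jz_{\sigma u}=0$ for all $u\in A$, and let $r$ be the number of nontrivial equations. Each nontrivial equation expresses one $c_{j,u}$ as a $K$-linear combination of the others with the same $j$. So the field obtained by adjoining all the $c_{j,u}$ to $K$ is generated over $K$ by $N-r$ elements. This field contains $N+1$ elements that are algebraically independent over $\QQ$, namely the $c_{j,u}$ and $z_v$. Hence $N+1\le\trdeg_\QQ K+N-r$, that is,
\begin{equation}\label{eq:count}
r<\trdeg_\QQ K.
\end{equation}

The field $K$ is generated by the values of $\zeta$ on a basis of $M_F$, so $\trdeg_\QQ K\le n+1$. By \eqref{eq:count}, one of the equations \eqref{eq:system} is trivial. Thus there is a sign $\delta\in\{1,-1\}$ with
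\begin{equation}\label{eq:sign}
z_{\sigma u}=\delta z_u\qquad\text{for all }u\in A.
\end{equation}
In particular $F\cap A=\{u:z_u\ne0\}$ is $\sigma$-invariant, and hence so is $F$. For $u\in F\cap A$ we have $z_u^2=\delta\,\zeta(u+\sigma u)$. Therefore $K$ is algebraic over the subfield generated by the values of $\zeta$ on a basis of $(I+\sigma)M_F$, and \eqref{eq:count} and \eqref{eq:rank} give
\[
r<\dim F^\sigma+1\le p.
\]
By Equation~\eqref{eq:sign} and $z_v\neq0$, the $j$-th equation is nontrivial exactly when $\varepsilon_j=\delta$. So $\delta=1$ would give $r=p$, which is impossible. Hence $\delta=-1$ and $q=r\le\dim F^\sigma$.

Now Equation~\eqref{eq:sign} says that $\zeta(\sigma m)=(-1)^{\hgt(m)}\zeta(m)$ for $m\in F\cap A$. Both sides are homomorphisms in $m$, so they agree on all of $M_F$. Taking $m\in M_F^\sigma$ shows that $\hgt(m)$ is even. Thus $F$ is obstructing, contrary to (ii).

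\medskip

It remains to compute the graded character. Let $V$ be any subspace as in (i), and let $\theta_1,\dots,\theta_{n+1}$ be a basis of $V$ consisting of eigenvectors of $\sigma$. Hochster's theorem \cite{Hoc72} states that normal affine semigroup rings, such as $S_P$, are Cohen--Macaulay. Equivalently, every homogeneous system of parameters of $S_P$ is a regular sequence \cite[Section~2.1]{BH}. So multiplication by $\theta_j$ is injective on $R=S_P/(\theta_1,\dots,\theta_{j-1})$, and its image in degree $k$ is isomorphic to $\CC\theta_j\otimes R_{k-1}$ as a representation. Passing from $R$ to $R/(\theta_j)$ therefore multiplies the graded character by $1-[\CC\theta_j]\,t$. Hence $S_P/(V)$ has graded character
\[
(1-t)^p(1-\chi_1t)^q\,\EES_P^G(t)=\varphi[t].\qedhere
\]
\end{proof}

\begin{example}[The map $\psi$ for a square]
Take $P=[0,1]^2\times\{1\}$ and $\sigma(y_1,y_2,h)=(h-y_1,y_2,h)$, as in \cite[Example~2.3]{Cla26}. Here $q=1$ and $P$ is itself obstructing. Let $a,b,c,d$ be the monomials of the vertices $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, so that $S_P=\CC[a,b,c,d]/(ad-bc)$. With $\lambda=2y_1-h$, the map $\psi$ is
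\[
a\mapsto-i\,ab,\qquad b\mapsto i\,ab,\qquad c\mapsto-i\,cd,\qquad d\mapsto i\,cd.
\]
It kills the invariant forms $a+b$ and $c+d$. Its image $\CC[ab,cd]$ has transcendence degree two, so it is not algebraic over the ring generated by the image of one anti-invariant form.
\end{example}

\section{Refinements}\label{sec:refinements}

The first half of the proof also applies to subdivisions. Let $\mathcal S$ be a $\sigma$-invariant polyhedral subdivision of $P$ into lattice polytopes, where faces of cells count as cells. Its \emph{toric face ring} $S_{\mathcal S}$ has the same monomial basis, grading and $G$-action as $S_P$. The product $x^mx^{m'}$ is $x^{m+m'}$ if the cone over some cell contains both $m$ and $m'$, and is zero otherwise. An l.s.o.p.\ of $S_{\mathcal S}$ is defined as for $S_P$.

As part of \cite[Question~4.33]{Sta23}, Stapledon asks whether $S_P$ must have a stable l.s.o.p.\ of class $[\rho\otimes\CC]$ whenever some $S_{\mathcal S}$ does. This is recorded as open in \cite[Section~3]{Cla26}. We show that the answer is yes for groups of order two, and that no assumption on the class is needed. The idea of restricting to one cell comes from \cite[Proposition~8.3(b)]{Cla26}, which treats obstructing faces that have no proper invariant lattice subdivision.

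\begin{proposition}[Subdivisions and arbitrary classes]\label{prop:subdiv}
If $S_{\mathcal S}$ has a $\sigma$-stable l.s.o.p.\ $V$ of any class, then no face of $P$ is obstructing. Consequently $S_P$ has a $\sigma$-stable l.s.o.p.\ of class $[\rho\otimes\CC]$.
\end{proposition}

\begin{proof}
Let $F$ be a $\sigma$-invariant face of $P$. Each point of $F^\sigma$ lies in the relative interior of a unique cell. That cell is $\sigma$-invariant by uniqueness, and it lies in $F$ because $F$ is a face. The fixed parts of these finitely many cells cover $F^\sigma$, so some $\sigma$-invariant cell $\Gamma\subseteq F$ has $\dim\Gamma^\sigma=\dim F^\sigma$.

For a linear functional $\lambda$, define $\psi\colon S_{\mathcal S}\to S_P$ by Equation~\eqref{eq:psi} with $C_\Gamma$ in place of $C_F$. This is a ring homomorphism. Multiplicativity is clear when $m,m'\in C_\Gamma$. Otherwise, either $x^mx^{m'}=0$, or $m,m'\in C_{\Gamma'}$ for some cell $\Gamma'$. In the latter case $m+m'\notin C_\Gamma$, since $C_\Gamma\cap C_{\Gamma'}$ is a face of the cone $C_{\Gamma'}$. The proof of Lemma~\ref{lem:finite}(a) applies unchanged to $S_{\mathcal S}$, so Equation~\eqref{eq:rank} for $\Gamma$ gives
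\[
\dim F^\sigma+1\le\dim\psi(V).
\]

First take $F=P$ and $\lambda=0$. Then $\psi$ kills $V_-$, so $p\le\dim V_+$ and hence $\dim V_-\le q$. Next take $F$ to be $\sigma$-odd, with $\lambda$ as in the proof of Theorem~\ref{thm:lsop}. Then $\psi$ kills $V_+$, so $\dim F^\sigma+1\le\dim V_-\le q$ and $F$ is not obstructing. The last claim follows from Theorem~\ref{thm:lsop}.
\end{proof}

\end{document}
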